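\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\dR}{\mathrm{dR}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\title{The rank bound in Bogomolov's inequality on liftable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$. If $X$ lifts modulo $p^2$, a theorem of Langer states that semistable Higgs sheaves of rank at most $p$ on $X$ satisfy Bogomolov's inequality. We show that this bound is optimal for every $p$: on a suitable surface lifting to $W(k)$, the inequality fails in every rank $r\geq p+1$. We then construct, for every $p$, a stable vector bundle of rank at most $2p$ and negative discriminant, on a surface lifting to $W(k)$. The surface can be chosen minimal with $c_1^2<2c_2$, which answers a question of H.~M.~Sun in the negative. To finish, we prove that the range of Langer's theorem can be enlarged to $r\leq 2p-1$, provided that the cotangent bundle of $X$ contains no big line bundle.
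\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective surface over an algebraically closed field $k$. Let $(E,\theta)$ be a slope semistable Higgs sheaf of rank $r$ on $X$. In characteristic zero, theorems of Bogomolov (for $\theta=0$) and Simpson \cite{Si} assert that
\[\Delta(E):=2rc_2(E)-(r-1)c_1(E)^2\geq 0.\]
From now on, $k$ has characteristic $p>0$. The inequality is then false in general, already for vector bundles of rank two. Langer \cite[Theorem 1]{La3} proved that it does hold if $X$ lifts to $W_2(k)$ and $r\leq p$. Our subject is the second hypothesis.

\begin{qu}\label{QuMain}
Up to which rank does Bogomolov's inequality hold on liftable surfaces?
\end{qu}

Langer's proof iterates the inverse Cartier transform of Ogus and Vologodsky \cite{OV}, along the Higgs--de Rham flow of Lan, Sheng and Zuo \cite{LSZ}. The bound $r\leq p$ guarantees that all Higgs fields met on the way satisfy $\theta^p=0$. In larger rank this can fail, already on curves \cite{LS}. This shows where the proof stops, but not where the inequality does.

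That \emph{some} bound is needed is not new. Frobenius direct images of line bundles, which have rank $p^2$, have negative discriminant when $c_1^2>2c_2$. To our knowledge, their use against Bogomolov's inequality is due to H.~M.~Sun \cite[Section 7]{Su}. He asked whether the inequality holds for semistable sheaves of all ranks, on minimal $W_2(k)$-liftable surfaces with $c_1^2\leq 2c_2$ \cite[Question 1.5]{Su}.\\

Section \ref{SecMin} contains a preliminary reduction: a counterexample of minimal rank is stable for all polarizations at once. The results then come in the following order. Each of them holds for every prime $p$.

\begin{itemize}
\item Langer's bound is optimal. There is a surface lifting to $W(k)$, with $K_X^2>0$, which carries for every $r\geq p+1$ a stable Higgs bundle of rank $r$ with
\[\Delta=-\tfrac14(r-1)(r-p)K_X^2.\]
See Theorem \ref{ThmHiggs}. This settles Question \ref{QuMain} for Higgs sheaves.
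\item There is a surface lifting to $W(k)$, which carries a stable \emph{vector bundle} of rank at most $2p$ with $\Delta<0$. See Theorem \ref{ThmVB}.
\item Sun's question has a negative answer, again in rank at most $2p$. See Theorem \ref{ThmSun}.
\item If $X$ lifts to $W_2(k)$ and $\Omega^1_X$ contains no big line bundle, then Bogomolov's inequality holds for semistable Higgs sheaves of rank at most $2p-1$. See Theorem \ref{ThmPos}. The hypothesis on $\Omega_X^1$ is satisfied when $X$ has no curve of negative self-intersection.
\end{itemize}

For vector bundles, the least rank of a liftable counterexample thus lies between $p+1$ and $2p$. We do not determine it. Three lemmas which do not involve stability are postponed to Section \ref{SecLemmas}.

\section{Conventions}
The field $k$ is algebraically closed of characteristic $p>0$, and $W:=W(k)$. A \emph{surface} is a smooth connected projective $k$-scheme of dimension two. It \emph{lifts to $W$} if it is the special fiber of a smooth projective $W$-scheme. The absolute Frobenius of $X$ is denoted by $F_X$.

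A line bundle and its class in $N^1(X)_\Q$ are denoted by the same letter, and classes are written additively. Thus $L^2$ is an intersection number, and $L^{\otimes 2}$ is a line bundle. A \emph{nef class} is a \emph{non-zero} nef element of $N^1(X)_\Q$.

\section{Higgs sheaves of negative discriminant}\label{SecMin}

\subsection{Basic definitions}
Let $X$ be a surface.

\begin{defi}
A Higgs sheaf on $X$ is a non-zero torsion-free coherent sheaf $E$, together with an $\O_X$-linear map $\theta:E\to E\otimes\Omega^1_X$ such that $\theta\wedge\theta=0$. Denote by $\theta^m:E\to E\otimes(\Omega^1_X)^{\otimes m}$ the $m$-th iterate of $\theta$. Say that $E$ is nilpotent if $\theta^m=0$ for some $m$.
\end{defi}

Let $E$ be a Higgs sheaf of rank $r$. For a saturated $\theta$-invariant subsheaf $G\subset E$, of rank $0<s<r$, put
\[\xi_G:=\frac{c_1(E)}r-\frac{c_1(G)}s\in N^1(X)_\Q.\]
Given a nef class $P$, the Higgs sheaf $E$ is \emph{$P$-semistable} (resp.\ \emph{$P$-stable}) if $\xi_G\cdot P\geq0$ (resp.\ $>0$) for all such $G$. We write $\mu_P(E):=c_1(E)\cdot P/r$.

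From $\Delta(E)=c_1(E)^2-2r\,\ch_2(E)$, one gets
\begin{equation}\label{EqDelta}
\frac{\Delta(E)}r=\frac{\Delta(G)}s+\frac{\Delta(E/G)}{r-s}-\frac{rs}{r-s}\,\xi_G^2.
\end{equation}
Likewise, for vector bundles $A$ and $B$,
\begin{equation}\label{EqTensor}
\Delta(A\otimes B)=\rk(B)^2\Delta(A)+\rk(A)^2\Delta(B),\qquad \Delta(F_X^*A)=p^2\Delta(A).
\end{equation}

\begin{rem}\label{RemDual}
The Higgs field of $E$ extends to the vector bundle $E^{\vee\vee}$. This operation preserves nilpotence, semistability and stability. It lowers $\Delta$ by $2r$ times the length of $E^{\vee\vee}/E$.
\end{rem}

\subsection{Changing the polarization}
In this paragraph, one may work either with all Higgs sheaves on $X$, or only with those having $\theta=0$. The argument is a standard one; compare \cite[Appendix 4.C]{HL} and \cite[Section 5]{Su}.

\begin{defi}
A counterexample is a Higgs sheaf $E$ with $\Delta(E)<0$, which is $P$-semistable for some nef class $P$.
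\end{defi}

\begin{prop}\label{PropMin}
A counterexample of minimal rank on $X$ is $Q$-stable for every nef class $Q$.
\end{prop}

\begin{dem}
Let $E$ be such a counterexample, and let $r$ be its rank.

We first check that $E$ is $P$-stable whenever it is $P$-semistable. Otherwise, there is a $G$ with $\xi_G\cdot P=0$. Then $G$ and $E/G$ are $P$-semistable of smaller rank, so that their discriminants are non-negative. Since $P\neq0$ and $P^2\geq0$, the Hodge index theorem gives $\xi_G^2\leq0$. By \eqref{EqDelta}, $\Delta(E)\geq0$, a contradiction.

Now assume that $E$ is $P$-semistable, but not $Q$-semistable. We may take $P$ and $Q$ integral. Consider the integers
\[a_G:=r!\,\xi_G\cdot P\geq0,\qquad b_G:=-r!\,\xi_G\cdot Q.\]
The $b_G$ are bounded above. Indeed, $E$ embeds in a direct sum of copies of a line bundle $L$, so that $\rk(G)L-c_1(G)$ is effective, and $Q$ is nef. Hence the fractions $a_G/b_G$ with $b_G>0$ have bounded denominators, and there is a smallest one, say $t\geq 0$. For the nef class $P+tQ$, the Higgs sheaf $E$ is semistable but not stable. This contradicts the first step.
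\end{dem}

\section{Shimura surfaces on which the inequality fails in rank \texorpdfstring{$p+1$}{p+1}}

\begin{thm}\label{ThmHiggs}
There exists a surface $X$ lifting to $W$, with $K_X^2>0$, which has the following property. For every $r\geq p+1$, there is a nilpotent Higgs bundle $E_r$ of rank $r$ on $X$, stable for every ample class, with
\[\Delta(E_r)=-\tfrac14(r-1)(r-p)K_X^2.\]
\end{thm}

\subsection{The surface}
We use a compact quotient of the bidisk, reduced at an inert prime. The two tautological line subbundles of its cotangent bundle are known to behave unexpectedly after such a reduction. This goes back to Ekedahl, Shepherd-Barron and Taylor \cite{EST}, and was exploited by Langer \cite{La3,La4}, in particular to exhibit big line bundles inside the cotangent bundle of a liftable surface. The next Proposition gathers known facts. The divisors in item (3) are those of the partial Hasse invariants; see \cite{Go} for the Hilbert modular case.

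\begin{prop}\label{PropShimura}
There exist a surface $X$ lifting to $W$, and line bundles $\lambda_1,\lambda_2$ on $X$, such that the following holds.
\begin{enumerate}
\item $\lambda_1^2=\lambda_2^2=0$ and $\lambda_1\cdot\lambda_2>0$.
\item $\Omega^1_X=M_1\oplus M_2$, where $M_i$ is a line bundle of class $2\lambda_i$.
\item Both $p\lambda_1-\lambda_2$ and $p\lambda_2-\lambda_1$ are classes of effective divisors.
\end{enumerate}
\end{prop}

\begin{dem}
Let $K$ be a real quadratic field in which $p$ is inert. Let $B$ be a quaternion division algebra over $K$, split at $p$ and at both real places. Let $\O_B\subset B$ be a maximal $\Z_{(p)}$-order. By weak approximation, there is $\delta\in\O_B^\times$ with reduced trace zero and totally positive reduced norm. Denoting by $b\mapsto\bar b$ the canonical involution, put
\[b^*:=\delta^{-1}\bar b\,\delta,\qquad \langle x,y\rangle:=\mathrm{Tr}_{K/\Q}\,\mathrm{Trd}(x\bar y\delta).\]
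Then $*$ is a positive involution preserving $\O_B$. The form $\langle\cdot,\cdot\rangle$ is alternating, is perfect on $\O_B$, and satisfies $\langle bx,y\rangle=\langle x,b^*y\rangle$. This is a PEL datum of type C, unramified at $p$.

Fix a sufficiently small level away from $p$. By \cite[Section 5]{Ko} (see also \cite{Lan}), the associated moduli problem of polarized abelian fourfolds with $\O_B$-action is represented by a smooth $\Z_{(p)}$-scheme, which is projective because $B$ is a division algebra. In type C, the prime $2$ is allowed. The complex points form a finite union of compact quotients of the bidisk by freely acting groups.

Let $\mathcal X$ be a connected component of the base change of this scheme to $W$, and let $X$ be its special fiber. Let $\mathcal A\to\mathcal X$ be the universal abelian scheme. Pick an idempotent $e$ of rank one in $\O_B\otimes\Z_p\simeq \mathrm{Mat}_2(W(\mathbb F_{p^2}))$. The two embeddings $\O_K\to W$ give a decomposition
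\[e\,\mathcal H^1_{\dR}(\mathcal A/\mathcal X)=H_1\oplus H_2.\]
Each $H_i$ is a vector bundle of rank two, preserved by the Gauss--Manin connection $\nabla$. Its Hodge filtration is a line subbundle $\lambda_i\subset H_i$. Put
\[M_i:=\lambda_i\otimes(H_i/\lambda_i)^{-1}.\]

The connection induces the Kodaira--Spencer map $M_1\oplus M_2\to\Omega^1_{X}$. Its dual is injective at every closed point. Indeed, a first order deformation of an abelian variety is determined by its Hodge filtration, and the additional structures extend in at most one way. Both sides having rank two, the map is an isomorphism.

On the generic fiber, $H_i$ is a flat bundle in characteristic zero, so that its rational Chern classes vanish in cohomology. Intersection numbers are constant in the family. On $X$, one thus has $c_2(H_i)=0$ and $c_1(H_i)^2=c_1(H_i)\cdot A=0$, for $A$ the restriction of an ample line bundle on $\mathcal X$. By the Hodge index theorem, $c_1(H_i)$ is numerically trivial. It follows that $M_i$ has class $2\lambda_i$, and that $\lambda_i^2=-c_2(H_i)=0$. The generic fiber has ample canonical bundle, whence $8\lambda_1\cdot\lambda_2=K_X^2>0$. Items (1) and (2) are proved.

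For item (3), work over $X$. The Verschiebung induces a horizontal $\O_B$-linear map
\[\mathcal H^1_\dR\to F_X^*\mathcal H^1_\dR,\]
whose image is the pullback of the Hodge subbundle. Since $p$ is inert, Frobenius exchanges the two homomorphisms $\O_K\to k$. One gets a surjection $H_2\to\lambda_1^{\otimes p}$, whose kernel is a line subbundle preserved by $\nabla$. This kernel is not $\lambda_2$, because $M_2\to\Omega^1_X$ is non-zero. The composite $\lambda_2\to\lambda_1^{\otimes p}$ is therefore non-zero. The same holds with the indices exchanged.
\end{dem}

\subsection{Proof of Theorem \ref{ThmHiggs}}
Let $X$ be as in Proposition \ref{PropShimura}. Put $M:=M_1$ and $w:=\lambda_1\cdot\lambda_2=K_X^2/8$. Let $Z$ be an effective divisor of class $p\lambda_1-\lambda_2$. Then
\[M^2=0,\qquad Z\cdot\lambda_1=-w,\qquad Z^2=-2pw.\]
For every ample class $H$, one has $\lambda_1\cdot H>0$, because
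\[(p^2-1)\lambda_1=p(p\lambda_1-\lambda_2)+(p\lambda_2-\lambda_1)\]
is effective and non-zero. Similarly, $\lambda_2\cdot H>0$.

Set $L_0:=\O_X(-Z)$, and $L_j:=M^{\otimes-j}$ for $1\leq j\leq r-1$. Define
\[E_r:=L_0\oplus L_1\oplus\dots\oplus L_{r-1},\qquad \theta:E_r\to E_r\otimes M\subset E_r\otimes\Omega^1_X,\]
where $\theta$ is
\begin{itemize}
\item the inclusion $L_0\subset\O_X=L_1\otimes M$ on the first summand,
\item the identification $L_j=L_{j+1}\otimes M$ for $1\leq j\leq r-2$,
\item zero on $L_{r-1}$.
\end{itemize}
One has $\theta\wedge\theta=0$, since $M$ has rank one.

At the generic point, $\theta$ is a single nilpotent Jordan block. The proper non-zero saturated $\theta$-invariant subsheaves are thus the
\[G_j:=L_j\oplus\dots\oplus L_{r-1},\qquad 1\leq j\leq r-1.\]
One computes
\[c_1(E_r)=-Z-r(r-1)\lambda_1,\qquad \frac{c_1(G_j)}{r-j}=-(r-1+j)\lambda_1,\]
so that
\[\xi_{G_j}=j\lambda_1-\frac Zr=\Big(j-\frac pr\Big)\lambda_1+\frac1r\lambda_2.\]
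Both coefficients are positive. Hence $E_r$ is stable for every ample class.

Finally, $2\,\ch_2(E_r)=\sum_jL_j^2=Z^2$, and
\begin{align*}
\Delta(E_r)&=\big(Z+r(r-1)\lambda_1\big)^2-rZ^2\\
&=-(r-1)Z^2+2r(r-1)\,Z\cdot\lambda_1\\
&=-2(r-1)(r-p)\,w.
\end{align*}
This is the announced value. \hfill$\square$

\begin{rem}
The construction makes sense for $r=p$. It then produces a stable Higgs bundle with $\Delta=0$, for which Langer's inequality is an equality.
\end{rem}

\section{Kodaira fibrations, and vector bundles of rank \texorpdfstring{$2p$}{2p}}

The vector bundle underlying $E_r$ is unstable. To dispense with the Higgs field, we use other surfaces.

\begin{defi}
A Kodaira fibration is a smooth morphism $f:X\to C$ from a surface to a smooth projective curve, with connected fibers of genus $g\geq2$, such that $\omega:=\Omega^1_{X/C}$ satisfies $\omega^2>0$.
\end{defi}

\begin{thm}\label{ThmVB}
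There exist a Kodaira fibration $X\to C$, with $X$ lifting to $W$, and a vector bundle $E$ on $X$, stable for every ample class, such that
\[\Delta(E)<0\quad\text{and}\quad p+1\leq\rk(E)\leq2p.\]
\end{thm}

It is known since Szpiro \cite{Sz} that base-changing a Kodaira fibration by Frobenius creates pathologies. We will find a counterexample of rank two on the base-changed surface, and push it down to the original one, which lifts.

\subsection{Direct images along the Frobenius of the base}
Let $f:X\to C$ be a Kodaira fibration. Denote by $f':X'\to C$ its base change by $F_C$. There are finite flat morphisms of degree $p$
\[X\xrightarrow{\ \Phi\ }X'\xrightarrow{\ \pi\ }X,\]
namely the relative Frobenius and the projection. They satisfy $\pi\circ\Phi=F_X$ and $\Phi\circ\pi=F_{X'}$. Denote by $P$ the class of a fiber of $f$. It is a nef class.

\begin{lem}\label{LemPush}
Let $U$ be a vector bundle on $X'$, whose restriction to every closed fiber of $f'$ is semistable. Then $\pi_*U$ is a $P$-semistable vector bundle of rank $p\,\rk(U)$, and
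\[\Delta(\pi_*U)=\Delta(\Phi^*U).\]
\end{lem}

\begin{dem}
Let $c\in C$ be a closed point. The scheme $\pi^{-1}(X_c)$ is the divisor $pX'_c$, and $\pi$ induces an isomorphism of schemes $X'_c\to X_c$. Through this isomorphism, $(\pi_*U)|_{X_c}$ is an iterated extension of $p$ copies of $U|_{X'_c}$. It is therefore semistable. Restricting subsheaves to a general fiber, one sees that $\pi_*U$ is $P$-semistable.

Let $I$ be the ideal of the diagonal in $X'\times_XX'$. Since $\pi$ is a flat base change of $F_C$, one has $I^p=0$, and $I^j/I^{j+1}=f'^*(\Omega^1_C)^{\otimes j}$ for $0\leq j<p$. Hence $\pi^*\pi_*U$ has a filtration with graded pieces $U\otimes f'^*(\Omega^1_C)^{\otimes j}$. Applying $\Phi^*$, one finds that $F_X^*\pi_*U$ has the same Chern character as
\[\Phi^*U\otimes f^*N,\qquad N:=\bigoplus_{j=0}^{p-1}(\Omega^1_C)^{\otimes j}.\]
As $N$ lives on a curve, $\Delta(f^*N)=0$. By \eqref{EqTensor}, $p^2\Delta(\pi_*U)=p^2\Delta(\Phi^*U)$.
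\end{dem}

\subsection{Dormant indigenous bundles}

\begin{defi}
Assume that $p$ is odd. Let $Y\to S$ be a smooth projective family of curves of genus $g\geq2$, over a $k$-scheme $S$. A dormant indigenous bundle on $Y/S$ is a $\P^1$-bundle over $Y$, equipped with a connection relative to $S$ of zero $p$-curvature, and with a section whose Kodaira--Spencer map, from $T_{Y/S}$ to the normal bundle of the section, is an isomorphism.
\end{defi}

We need the following theorem of Mochizuki \cite[Chapter II]{Mo}; see also \cite[Theorem 3.3]{Wa}.

\begin{thm}[Mochizuki]\label{ThmMoch}
Assume that $p$ is odd. The stack $\mathcal D_g$ of smooth curves of genus $g\geq 2$, equipped with a dormant indigenous bundle, is finite and faithfully flat over $\mathcal M_{g,k}$. It is \'etale over a dense open substack of $\mathcal M_{g,k}$.
\end{thm}

\begin{lem}\label{LemOper}
Let $X\to C$ be a Kodaira fibration. Assume either that $p=2$, or that $X/C$ carries a dormant indigenous bundle. Then there is a vector bundle $U$ of rank two on $X'$, semistable on every closed fiber, with $\Delta(\Phi^*U)=-\omega^2$.
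\end{lem}

\begin{dem}
We construct $U$, together with an exact sequence
\begin{equation}\label{EqOper}
0\to L\otimes\omega\to\Phi^*U\to L\to0,
\end{equation}
such that the canonical relative connection on $\Phi^*U$ induces an isomorphism from the subbundle to $L\otimes\omega$.

If $p=2$, take $U:=\Phi_*\O_X$. Then $\Phi^*U$ is the structure sheaf of $X\times_{X'}X$, and the ideal of the diagonal provides \eqref{EqOper}, with $L=\O_X$.

Assume that $p$ is odd. The given $\P^1$-bundle has a section, hence is of the form $\P(V)$. The algebra $\End(V)$ inherits a relative connection of zero $p$-curvature, compatible with its product. By Cartier descent \cite[Theorem 5.1]{Ka}, it is the pullback of an Azumaya algebra of degree two on $X'$. The Brauer class of this algebra is killed by $2$. It is also killed by $F_{X'}^*=\pi^*\Phi^*$, which is multiplication by $p$. So the algebra is $\End(U)$, for a vector bundle $U$ of rank two. Then $\P(\Phi^*U)\simeq\P(V)$, compatibly with the connections, and the section provides \eqref{EqOper}.

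From \eqref{EqOper}, one gets $\Delta(\Phi^*U)=-\omega^2$. Suppose that $N$ is a destabilizing line subbundle of $U$ on some closed fiber. On that fiber, $\deg\Phi^*N>\deg L+g-1$. Thus $\Phi^*N$ maps to zero in $L$, and equals $L\otimes\omega$. But $\Phi^*N$ is preserved by the connection, whereas $L\otimes\omega$ is not.
\end{dem}

\subsection{Proof of Theorem \ref{ThmVB}}
If $p$ is odd, let $\mathcal U\subset\mathcal M_{3,k}$ be a dense open substack over which $\mathcal D_3$ is \'etale. If $p=2$, let $\mathcal U:=\mathcal M_{3,k}$. Lemma \ref{LemComplete} provides a smooth projective curve $\mathcal C_0$ over $W$, and a smooth projective family $\mathcal X_0\to\mathcal C_0$, whose special fiber $X_0\to C_0$ is a Kodaira fibration with general fiber in $\mathcal U$.

If $p=2$, put $C:=C_0$. If $p$ is odd, let $C$ be the normalization of an irreducible component of $C_0\times_{\mathcal M_{3,k}}\mathcal D_3$. By Theorem \ref{ThmMoch}, the morphism $C\to C_0$ is finite, surjective and separable. By Lemma \ref{LemCover}, it lifts to a morphism $\mathcal C\to\mathcal C_0$ of smooth projective $W$-curves. Therefore, the Kodaira fibration
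\[X:=X_0\times_{C_0}C\to C\]
lifts to $W$. By construction, it satisfies the hypothesis of Lemma \ref{LemOper}.

By Lemmas \ref{LemOper} and \ref{LemPush}, $X$ carries a $P$-semistable vector bundle of rank $2p$, with discriminant $-\omega^2<0$. Among counterexamples on $X$ with $\theta=0$, let $E$ be one of minimal rank. Then $\rk(E)\leq2p$. By Remark \ref{RemDual}, we may assume that $E$ is locally free. It is stable for every ample class, by Proposition \ref{PropMin}. Its rank exceeds $p$, by Langer's theorem. \hfill$\square$

\section{Application: surfaces with \texorpdfstring{$c_1^2<2c_2$}{negative signature}}

A counterexample survives in ramified covers, while the sign of $c_1^2-2c_2$ need not. This simple observation gives a negative answer to \cite[Question 1.5]{Su}.

\begin{thm}\label{ThmSun}
There exists a surface $Y$ lifting to $W$, with $K_Y$ ample and $c_1(Y)^2<2c_2(Y)$, which carries a vector bundle of rank at most $2p$ and negative discriminant, stable for every ample class.
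\end{thm}

\begin{dem}
Let $X$ and $E$ be as in Theorem \ref{ThmVB}. Fix $n\geq2$ prime to $p$. Let $A$ be a sufficiently high power of an ample line bundle on a lift of $X$. Choose a section of $A^{\otimes n}$ over $X$ with smooth zero divisor, and lift it. Extracting its $n$-th root gives a cyclic cover $\rho:Y\to X$, where $Y$ is a surface lifting to $W$.

As $Y$ is a divisor in the total space of $A$, its tangent bundle has class $\rho^*([T_X]+[A]-[A^{\otimes n}])$ in the Grothendieck group. Hence
\begin{gather*}
K_Y=\rho^*\big(K_X+(n-1)A\big),\\
c_1(Y)^2-2c_2(Y)=n\big(c_1(X)^2-2c_2(X)-(n^2-1)A^2\big).
\end{gather*}
By the choice of $A$, the first is ample and the second is negative.

One has $\Delta(\rho^*E)=n\Delta(E)<0$. Moreover $\rho^*E$ is $\rho^*A$-semistable, because its maximal destabilizing subsheaf is saturated and Galois invariant, hence comes from $X$. A counterexample of minimal rank on $Y$, with $\theta=0$, thus has rank at most $2p$. Conclude by Proposition \ref{PropMin} and Remark \ref{RemDual}.
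\end{dem}

\section{Surfaces on which the inequality holds up to rank \texorpdfstring{$2p-1$}{2p-1}}

The line bundle $M\subset\Omega^1_X$ used for Theorem \ref{ThmHiggs} is big: its class is the sum of $Z/p$ and of the big class $\lambda_1+\lambda_2/p$. In characteristic zero, Bogomolov's lemma forbids such subbundles. We now show that, below rank $2p$, every liftable counterexample requires one.

\begin{thm}\label{ThmPos}
Let $X$ be a surface lifting to $W_2(k)$. Assume that no big line bundle admits a non-zero map to $\Omega^1_X$. Let $E$ be a Higgs sheaf of rank at most $2p-1$ on $X$, semistable for some nef class. Then $\Delta(E)\geq0$.
\end{thm}

\begin{rem}
If $M\subset\Omega^1_X$ is big, then $M\oplus\O_X$ is a stable Higgs bundle of discriminant $-M^2$. On a liftable surface, Langer's theorem forces $M^2\leq0$, so that $M$ is not nef. The hypothesis on $\Omega^1_X$ is therefore automatic when $X$ has no curve of negative self-intersection, for instance in Picard number one.
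\end{rem}

\subsection{Recollections on the Higgs--de Rham flow}
Fix an ample divisor $H$ on a surface $X$. We use the following three results.

\begin{enumerate}[(a)]
\item Let $V$ be a torsion-free sheaf, equipped with a Higgs field or with an integrable connection, and $H$-semistable as such. Then $V$ has a finite Griffiths transverse filtration, whose associated graded is a (torsion-free, nilpotent) $H$-semistable Higgs sheaf. See \cite[Theorem 5.5]{La2}, and also \cite{LSZ}.
\item Assume that $X$ lifts to $W_2(k)$. Let $E$ be an $H$-semistable Higgs sheaf with $\theta^p=0$. Its inverse Cartier transform is an $H$-semistable torsion-free sheaf with integrable connection, with the same Chern character as $F_X^*E$. See \cite[Theorem 2.8]{OV} and \cite[Section 5]{La2}.
\item The discriminants of $H$-semistable torsion-free sheaves of a given rank on $X$ are bounded below. See \cite[Theorem 3.3]{La1}.
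\end{enumerate}

\begin{lem}\label{LemBound}
The discriminants of $H$-semistable Higgs sheaves of a given rank $r$ on $X$ are bounded below.
\end{lem}

\begin{dem}
Choose $a\geq0$ such that $\Omega^1_X$ embeds in a direct sum of copies of $\O_X(aH)$. Let $E_1\subset\dots\subset E_n=E$ be the Harder--Narasimhan filtration of the underlying sheaf. Denote its graded pieces by $G_i$, their ranks by $r_i$, and their slopes by $\mu_i$. For $i<n$, the subsheaf $E_i$ is not $\theta$-invariant. So there is a non-zero map $E_i\to(E/E_i)(aH)$, which gives $\mu_i-\mu_{i+1}\leq aH^2$. Now
\[\frac{\Delta(E)}r=\sum_i\frac{\Delta(G_i)}{r_i}-\frac1r\sum_{i<j}r_ir_j\Big(\frac{c_1(G_i)}{r_i}-\frac{c_1(G_j)}{r_j}\Big)^2.\]
By the Hodge index theorem, each square is at most $(\mu_i-\mu_j)^2/H^2$. Conclude using (c).
\end{dem}

\begin{lem}\label{LemNef}
Let $M$ be a line bundle on $X$ which is not big. Then $M\cdot P\leq0$ for some nef class $P$.
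\end{lem}

\begin{dem}
The point is to find a rational $P$. If $M$ is not pseudo-effective, an ample class will do. Otherwise, consider the Zariski decomposition $M=P_0+N$, which has rational coefficients \cite{Fu}. Since $M$ is not big, $M\cdot P_0=P_0^2=0$. If $P_0\neq0$, take $P:=P_0$.

If $P_0=0$, let $N_i$ be the components of $N$. Their intersection matrix is negative definite. So there are unique rational numbers $a_i$ such that $P:=H+\sum a_iN_i$ is orthogonal to every $N_i$, and these are non-negative. Then $P$ is a nef class, and $M\cdot P=0$.
\end{dem}

\subsection{Proof of Theorem \ref{ThmPos}}
Suppose that there is a counterexample on $X$, and that the minimal rank of one is $r\leq2p-1$. By Proposition \ref{PropMin} and (a), there is a nilpotent $H$-semistable Higgs sheaf of rank $r$ with $\Delta<0$. By Lemma \ref{LemBound}, we can choose such an $E$ with $\Delta(E)$ as small as possible. Then $E$ is locally free by Remark \ref{RemDual}. It is stable for every nef class by Proposition \ref{PropMin}.

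If $\theta^p=0$, apply (b) and then (a). The result is a nilpotent $H$-semistable Higgs sheaf of rank $r$, with discriminant $p^2\Delta(E)<\Delta(E)$. This contradicts the choice of $E$.

So the largest integer $m$ with $\theta^m\neq0$ satisfies $m\geq p$. In particular, $r<2m$. Apply Lemma \ref{LemMatrices} to the action of the tangent space on $E$, at the generic point of $X$. It provides a non-zero rational vector field $y$, such that contracting $\theta^m$ with $y$, in any of its $m$ slots, gives zero.

Let $M\subset\Omega^1_X$ be the subsheaf of forms vanishing on $y$. It is saturated of rank one, hence invertible, and a subbundle outside a finite set. Outside that set, $\theta^m$ takes values in $E\otimes M^{\otimes m}$. Since $E$ is locally free, the same holds everywhere:
\[\theta^m:E\to E\otimes M^{\otimes m}.\]
This is a morphism of Higgs bundles, because $\theta\wedge\theta=0$. It is non-zero. It is not injective, because $\theta^{m+1}=0$. Its image $I$ thus has rank strictly between $0$ and $r$.

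By hypothesis, $M$ is not big. Let $P$ be given by Lemma \ref{LemNef}. Since $E$ is $P$-stable,
\[\mu_P(E)<\mu_P(I)\leq\mu_P(E)+m\,M\cdot P\leq\mu_P(E).\]
This contradiction ends the proof. \hfill$\square$\medskip

For odd $p$, Langer deduced the Miyaoka--Yau inequality from the case $r=3$ of his theorem. Under our hypothesis, that case is also available for $p=2$.

\begin{coro}
Let $X$ be a minimal surface of general type, satisfying the hypotheses of Theorem \ref{ThmPos}. Then $c_1(X)^2\leq3c_2(X)$, also when $p=2$.
\end{coro}

\begin{dem}
Equip $\Omega^1_X\oplus\O_X$ with the Higgs field given by $\Omega^1_X=\O_X\otimes\Omega^1_X$. Its discriminant is $6c_2-2c_1^2$. If it is $K_X$-semistable, apply Theorem \ref{ThmPos}.

Otherwise, it is destabilized by $L\oplus\O_X$, for a saturated line bundle $L\subset\Omega^1_X$ with $L\cdot K_X>\frac23K_X^2$. As $L$ is not big, $L^2\leq0$. Then $c_2\geq L\cdot(K_X-L)>\frac23c_1^2$.
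\end{dem}

\section{Some lemmas on curves and on commuting matrices}\label{SecLemmas}

\subsection{Families of curves over the Witt vectors}
The first Lemma is the classical construction of complete curves in $\mathcal M_3$, carried out over $W$.

\begin{lem}\label{LemComplete}
Let $\mathcal U\subset\mathcal M_{3,k}$ be a dense open substack. There exist a smooth projective $W$-curve $\mathcal C$, and a smooth projective family $\mathcal X\to\mathcal C$ of curves of genus three, whose special fiber is a Kodaira fibration with general fiber in $\mathcal U$.
\end{lem}

\begin{dem}
Let $A^*$ be the minimal compactification, over $W$, of the coarse moduli space of principally polarized abelian threefolds \cite[Theorem V.2.3]{FC}. It is projective, and a power of the determinant of the Hodge bundle descends to an ample line bundle on it. The Torelli map extends to a morphism
\[\tau:\overline{\mathcal M}_{3,W}\to A^*,\]
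sending a stable curve to the abelian part of its generalized Jacobian.

Let $\Sigma\subset A^*$ be the image of the boundary. Its geometric points correspond to principally polarized abelian varieties which are decomposable, or of dimension at most two. Hence $\dim\Sigma_k\leq4$, and no smooth curve is sent to $\Sigma$.

Fix $n\geq3$ prime to $p$. Let $S$ be the fine moduli scheme of smooth curves of genus three with symplectic level $n$ structure. It is integral, and smooth of relative dimension six over $W$ \cite{DM}. The morphism $S\to A^*\setminus\Sigma$ is proper. By Torelli's theorem it is quasi-finite, hence finite. Let $S^*$ be the normalization of the image of $\tau$ in the function field of $S$. It is finite over $A^*$, and $S\subset S^*$ is the complement of the preimage of $\Sigma$.

Embed $S^*$ in a projective space over $W$. Choose five general hyperplanes over $k$. Their intersection with $S_k^*$ misses $S^*_k\setminus S_k$, which has dimension at most four. By Bertini's theorem, it is a non-empty smooth projective curve, all components of which meet the preimage of $\mathcal U$.

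Lift the hyperplanes to $W$. Their intersection with $S^*$ is proper over $W$. Along its special fiber, it lies in $S$ and is smooth over $W$. So the same holds everywhere. Let $\mathcal C$ be one of its connected components, and let $\mathcal X\to\mathcal C$ be the universal curve. On the special fiber $f:X\to C$, the Grothendieck--Riemann--Roch theorem gives $\omega^2=12\deg f_*\omega$. This is positive, because $C\to A^*$ is finite.
\end{dem}

\begin{lem}\label{LemCover}
Let $\mathcal C_0$ be a smooth projective $W$-curve with connected special fiber $C_0$. Let $h:C\to C_0$ be a finite separable morphism of smooth projective curves. Then $h$ lifts to a finite morphism $\mathcal C\to\mathcal C_0$, with $\mathcal C$ smooth and projective over $W$.
\end{lem}

\begin{dem}
Since $h$ is separable, $T_C\to h^*T_{C_0}$ is injective, and its cokernel $N$ has finite support. The target being fixed, the obstruction to extending a lift of $(C,h)$ from $W_n(k)$ to $W_{n+1}(k)$ lies in $H^1(C,N)=0$. One gets a formal lift, finite over the completion of $\mathcal C_0$. It is algebraizable by Grothendieck's existence theorem.
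\end{dem}

\subsection{Two commuting nilpotent matrices}
The last Lemma is the origin of the bound $2p-1$.

\begin{lem}\label{LemMatrices}
Let $T$ be a two-dimensional vector space over a field, acting linearly on a finite-dimensional vector space $V$ by commuting nilpotent endomorphisms. Let $m$ be the largest integer such that some product of $m$ elements of $T$ acts non-trivially. Assume that $m\geq2$ and $\dim V<2m$. Then there is a non-zero $y\in T$, such that $y\,t_2\cdots t_m$ acts as zero for all $t_2,\dots,t_m\in T$.
\end{lem}

\begin{dem}
Let $A\subset\End(V)$ be the unital algebra generated by the image of $T$. Gerstenhaber's theorem \cite{Ge} states that an algebra generated by two commuting endomorphisms of $V$ has dimension at most $\dim V$. Thus $\dim A<2m$.

Let $\mathfrak m\subset A$ be the ideal generated by the image of $T$, and put $A_i:=\mathfrak m^i/\mathfrak m^{i+1}$. Then $A_i\neq0$ for $0\leq i\leq m$, and $\mathfrak m^{m+1}=0$. If $\dim A_i\geq2$ for all $1\leq i\leq m-1$, then $\dim A\geq2m$. So there is an index $1\leq i\leq m-1$ such that $A_i$ is a line, spanned by a product $t_1\cdots t_i$.

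In the graded algebra $\bigoplus_j A_j$, one has
\[A_{i+1}=T\cdot t_1\cdots t_i=t_1\cdot(T\cdot t_2\cdots t_i)\subset t_1A_i.\]
Hence $\dim A_{i+1}\leq1$, and some non-zero $y\in T$ satisfies $yA_i=0$. It follows that $yA_{m-1}=0$ inside $A_m=\mathfrak m^m$, as required.
\end{dem}

\begin{thebibliography}{ABCD}

\bibitem[DM]{DM} P. Deligne, D. Mumford, \textit{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[EST]{EST} T. Ekedahl, N. I. Shepherd-Barron, R. Taylor, \textit{A conjecture on the existence of compact leaves of algebraic foliations}, preprint, 1999.

\bibitem[FC]{FC} G. Faltings, C.-L. Chai, \textit{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fu]{Fu} T. Fujita, \textit{On Zariski problem}, Proc. Japan Acad. Ser. A 55 (1979), 106--110.

\bibitem[Ge]{Ge} M. Gerstenhaber, \textit{On dominance and varieties of commuting matrices}, Ann. of Math. 73 (1961), 324--348.

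\bibitem[Go]{Go} E. Z. Goren, \textit{Hasse invariants for Hilbert modular varieties}, Israel J. Math. 122 (2001), 157--174.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \textit{The geometry of moduli spaces of sheaves}, 2nd edition, Cambridge University Press, 2010.

\bibitem[Ka]{Ka} N. Katz, \textit{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Ko]{Ko} R. Kottwitz, \textit{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992), 373--444.

\bibitem[LSZ]{LSZ} G. Lan, M. Sheng, K. Zuo, \textit{Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups}, J. Eur. Math. Soc. 21 (2019), 3053--3112.

\bibitem[Lan]{Lan} K.-W. Lan, \textit{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton University Press, 2013.

\bibitem[La1]{La1} A. Langer, \textit{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

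\bibitem[La2]{La2} A. Langer, \textit{Semistable modules over Lie algebroids in positive characteristic}, Doc. Math. 19 (2014), 509--540.

\bibitem[La3]{La3} A. Langer, \textit{Bogomolov's inequality for Higgs sheaves in positive characteristic}, Invent. Math. 199 (2015), 889--920.

\bibitem[La4]{La4} A. Langer, \textit{Generic positivity and foliations in positive characteristic}, Adv. Math. 277 (2015), 1--23.

\bibitem[LS]{LS} B. Liu, M. Sheng, \textit{Strong semistability of Higgs bundles over curves}, arXiv:2505.15142.

\bibitem[Mo]{Mo} S. Mochizuki, \textit{Foundations of $p$-adic Teichm\"uller theory}, AMS/IP Studies in Advanced Mathematics 11, 1999.

\bibitem[OV]{OV} A. Ogus, V. Vologodsky, \textit{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007), 1--138.

\bibitem[Si]{Si} C. Simpson, \textit{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

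\bibitem[Su]{Su} H. M. Sun, \textit{Bogomolov's inequality for product type varieties in positive characteristic}, arXiv:1907.08378.

\bibitem[Sz]{Sz} L. Szpiro, \textit{Sur le th\'eor\`eme de rigidit\'e de Parsin et Arakelov}, Ast\'erisque 64 (1979), 169--202.

\bibitem[Wa]{Wa} Y. Wakabayashi, \textit{An explicit formula for the generic number of dormant indigenous bundles}, Publ. Res. Inst. Math. Sci. 50 (2014), 383--409.

\end{thebibliography}
\end{document}
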